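\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}[2]{\partial_{#1}\partial_{\bar{#2}}}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE CONVERGENCE}
\centerline{\bf OF THE $J$-FLOW ON K\"AHLER SURFACES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The $J$-flow arose in Donaldson's study \cite{Do} of moment maps for
diffeomorphism groups, and independently in Chen's work \cite{C1} on lower
bounds for the Mabuchi energy. Let $M$ be a compact connected complex
manifold of dimension $n$ with K\"ahler forms $\omega$ and $\chi_0$. Write
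$dd^c=\frac{\sqrt{-1}}{2}\partial\bar\partial$ and put
$$
c=\frac{\int_M\omega\wedge\chi_0^{n-1}}{\int_M\chi_0^n},\qquad
\mathcal H=\{\phi\in C^\infty(M)\mid \chi_\phi=\chi_0+dd^c\phi>0\}.
$$
The flow moves a potential $\phi_0\in\mathcal H$ according to
\begin{equation}\label{Jflow}
\frac{\partial\phi}{\partial t}
=c-\frac{\omega\wedge\chi_\phi^{n-1}}{\chi_\phi^n}.
\end{equation}
Its stationary points give the \emph{critical metrics}, the K\"ahler forms
$\chi\in[\chi_0]$ with $\omega\wedge\chi^{n-1}=c\chi^n$.

On a surface, Chen \cite{C1} deduced from Yau's theorem \cite{Ya} that a
critical metric exists whenever the class $[2c\chi_0-\omega]$ is K\"ahler.
He also proved long time existence for the flow \cite{C2}. Convergence on
surfaces is due to Weinkove \cite{W1}, and was extended to higher dimensions
in \cite{W2} and by Song and Weinkove \cite{SW}. These papers first estimate
the logarithm of the trace of $\chi_\phi$, which requires an inequality
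between third order terms. They then bound $\phi$ by a Moser iteration and
Tian's exponential integrability theorem \cite{Ti}, and finish with the
Li--Yau Harnack inequality. Later proofs bound $\phi$ by comparison with a
solution of the Monge--Amp\`ere equation \cite{FLSW}, or by a parabolic
Alexandrov--Bakelman--Pucci estimate \cite{PT}.

We give a proof of Weinkove's theorem which needs none of these tools. The
statement in \cite{W1} is the case $\phi_0=0$ of the following.

\begin{main}
Let $n=2$ and assume $2c\chi_0-\omega>0$. For every $\phi_0\in\mathcal H$,
the solution of \eqref{Jflow} starting at $\phi_0$ exists for all time and
converges in $C^\infty$ to the potential of a smooth critical metric.
\end{main}

Two observations shorten the argument. The first is that the \emph{volume
form} of $\chi_\phi$ is easier to estimate than its trace. The evolution
equation of $\log(\chi_\phi^2/\omega^2)$ is just the Chern--Lu formula
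\cite{Ch,Lu} for the identity map $(M,\chi_\phi)\to(M,\omega)$, and it has no
third order term of the wrong sign. The second is that the resulting estimate
bounds the Laplacian of $e^{-A(\phi-\min\phi)}$ from below. A bound for $\phi$
then comes from averaging against the heat kernel of the fixed metric
$\omega$, with no iteration. To our knowledge neither argument has been used
for the $J$-flow before, although Yao \cite{Yo} noted on toric manifolds that
a bound on the volume form suffices for convergence. The plan of deducing the
zero order estimate from the second order one is that of \cite{W1}. Other
borrowed ideas are credited where they occur.

We quote no result about the $J$-flow, not even long time existence. We use
short time existence and the maximum principle for parabolic equations, the
positivity of the heat kernel and the Poincar\'e inequality on $(M,\omega)$,
and, as in the earlier proofs, the Evans--Krylov and Schauder estimates.

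Section 2 fixes normalizations and coordinates. The two observations are the
subject of sections 3 and 4. In section 5 we obtain convergence from an
integration by parts, and remark that the same proof gives the convergence
theorem of \cite{SW} in all dimensions.

\section{Preliminaries and notation}

Assume the hypotheses of the Main Theorem, and write $\chi=\chi_\phi$ and
$\dot\phi=\partial\phi/\partial t$. In local coordinates
$\omega=\frac{\sqrt{-1}}2 g_{i\bar j}\,dz^i\wedge d\bar z^j$ and
$\chi=\frac{\sqrt{-1}}2\chi_{i\bar j}\,dz^i\wedge d\bar z^j$, and we set
$$
\Lambda_\chi\omega=\chi^{i\bar j}g_{i\bar j}=\frac{2\,\omega\wedge\chi}{\chi^2},
\qquad \Lambda_\omega\chi=g^{i\bar j}\chi_{i\bar j},
\qquad \Delta=g^{i\bar j}\ddb ij .
$$
Replace $\omega$ by $\omega/(2c)$ and take $ct$ as the time variable. The flow
becomes
\begin{equation}\label{flow}
\dot\phi=1-\Lambda_\chi\omega,
\end{equation}
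and the hypothesis says that for some $\ep\in(0,1)$,
\begin{equation}\label{hyp}
\omega\le(1-\ep)\chi_0 .
\end{equation}
By Stokes' theorem and the definition of $c$,
\begin{equation}\label{mean}
\int_M\dot\phi\,\chi^2=\int_M(\chi_0^2-2\,\omega\wedge\chi_0)=0 .
\end{equation}

The right side of \eqref{flow} linearizes to the elliptic operator
$L=\chi^{k\bar j}\chi^{i\bar l}g_{i\bar j}\ddb kl$, so there is a unique smooth
solution $\phi_t\in\mathcal H$ on a maximal interval $[0,T)$, $0<T\le\infty$.
The letters $C,C_0,C_1,\dots$ stand for positive constants independent of
$t\in[0,T)$.

Every pointwise calculation is made in holomorphic coordinates which are
normal for the \emph{evolving} metric $\chi$ at the given point and time, and
which diagonalize $\omega$ there. At that point
$$
\chi_{i\bar j}=\delta_{ij},\qquad d\chi_{i\bar j}=0,\qquad
g_{i\bar j}=\mu_i\delta_{ij},\qquad L=\sum_i\mu_i\,\ddb ii ,
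$$
where $0<\mu_1\le\mu_2$.

The time derivative of \eqref{flow} is $(\partial_t-L)\dot\phi=0$. Thus
$\dot\phi$ is bounded, by the maximum principle, and so
\begin{equation}\label{lower}
\Lambda_\chi\omega=\mu_1+\mu_2\le C_0,\qquad \chi\ge C_0^{-1}\omega .
\end{equation}

We also need the standard functional
$I=\int_M\phi\,(\chi_0^2+\chi_0\wedge\chi+\chi^2)$. Integration by parts and
\eqref{mean} give $dI/dt=3\int_M\dot\phi\,\chi^2=0$. After adding a constant
to the solution we may assume $I\equiv0$, and then
\begin{equation}\label{sign}
\min_M\phi_t\le0\le\max_M\phi_t\qquad\text{for all }t\in[0,T).
\end{equation}

\section{Second order estimate}

Put $m(t)=\min_{M\times[0,t]}\phi$. We bound the trace of $\chi$ by way of
$$
F=\log\frac{\chi^2}{\omega^2}=-\log(\mu_1\mu_2).
$$

\begin{theorem}\label{C2}
There are positive constants $A$ and $C$ such that at every time $t\in[0,T)$,
$$
\Lambda_\omega\chi\le Ce^{A(\phi-m(t))}.
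$$
\end{theorem}

\begin{proof}
We begin with the evolution of $F$.

\begin{lemma}\label{CL}
$(\partial_t-L)F\le C_1$.
\end{lemma}

\begin{proof}
In any holomorphic coordinates, the curvature of $\omega$ is given by
$$
R_{i\bar jk\bar l}=-\ddb kl g_{i\bar j}
+g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j},
\qquad R_{i\bar j}=-\ddb ij\log\det g .
$$
In particular $-\ddb kk g_{i\bar i}\le R_{i\bar ik\bar k}$. Since the first
derivatives of $\chi_{i\bar j}$ vanish at our point,
\begin{align*}
\partial_tF&=-\sum_k\ddb kk\big(\chi^{i\bar j}g_{i\bar j}\big)
=\sum_{i,k}\mu_i\,\ddb kk\chi_{i\bar i}-\sum_{i,k}\ddb kk g_{i\bar i},\\
LF&=\sum_i\mu_i\,\ddb ii\log\frac{\det\chi}{\det g}
=\sum_{i,k}\mu_i\,\ddb ii\chi_{k\bar k}+\sum_i\mu_iR_{i\bar i}.
\end{align*}
As $\chi$ is K\"ahler, $\ddb kk\chi_{i\bar i}=\ddb ii\chi_{k\bar k}$. Therefore
$$
(\partial_t-L)F\le\sum_{i,k}R_{i\bar ik\bar k}-\sum_i\mu_iR_{i\bar i}
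\le C(\mu_1+\mu_2)^2,
$$
because $\omega$ has bounded curvature and $|\partial_i|_g^2=\mu_i$. Now use
\eqref{lower}.
\end{proof}

Next we complete a square, as in \cite[Lemma 3.1]{SW}. Let $a_1,a_2>0$ be the
diagonal entries of $\chi_0$ in our coordinates. Then $\ddb ii\phi=1-a_i$, and
$\mu_2\le(1-\ep)a_2$ by \eqref{hyp}. Since $a_2-2\ge-1/a_2$,
\begin{equation}\label{barrier}
(\partial_t-L)\phi=1+\sum_i\mu_i(a_i-2)
\ge1-2\mu_1-\frac{\mu_2}{a_2}\ge\ep-2\mu_1 .
\end{equation}

Let $A=2C_1/\ep$, and consider a point where $F-A\phi$ attains its maximum
over $M\times[0,t]$. If it lies at a positive time, then at that point
$$
0\le(\partial_t-L)(F-A\phi)\le A\Big(2\mu_1-\frac\ep2\Big),
$$
so $\mu_2\ge\mu_1\ge\ep/4$ and $F\le2\log(4/\ep)$. If it lies at time zero,
$F$ is bounded there by the initial data. In both cases
$F-A\phi\le C-Am(t)$ on all of $M\times[0,t]$. The theorem follows, since
$\Lambda_\omega\chi=(\mu_1+\mu_2)e^F\le C_0e^F$.
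\end{proof}

\section{Zero order estimate}

\begin{theorem}\label{C0}
There is a constant $C$ such that $|\phi|\le C$ on $M\times[0,T)$.
\end{theorem}

\begin{proof}
We use the following fact about the fixed Laplacian $\Delta$, which is proved
below.

\begin{proposition}\label{osc}
Let $A,K>0$, and let $\psi\in C^\infty(M)$ satisfy
$$
\min_M\psi=0,\qquad -K\le\Delta\psi\le Ke^{A\psi}.
$$
Then $\max_M\psi$ is bounded in terms of $(M,\omega)$, $A$ and $K$.
\end{proposition}

Since $\Delta\phi=\Lambda_\omega\chi-\Lambda_\omega\chi_0$, Theorem \ref{C2}
provides a constant $K$ such that
$$
-K\le\Delta\phi_t\le Ke^{A(\phi_t-m(t))}\qquad\text{for all }t\in[0,T).
$$
Given $t$, choose $t'\le t$ with $\min_M\phi_{t'}=m(t)$. Then $m(t')=m(t)$, so
the proposition applies to $\psi=\phi_{t'}-m(t)$. With \eqref{sign} it gives
$$
-m(t)\le\max_M\psi\le C_2,
$$
which is the lower bound. Now take $\psi=\phi_t-\min_M\phi_t$. By \eqref{sign}
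we have $\phi_t\le\psi$, and hence $\phi_t-m(t)\le\psi+C_2$. So the proposition
applies with $Ke^{AC_2}$ in place of $K$, and $\phi_t\le\psi\le C_3$.
\end{proof}

For K\"ahler potentials, Proposition \ref{osc} is proved in \cite{W1} by
Moser iteration and Tian's theorem. Tosatti and Weinkove \cite{TW} kept the
iteration, but showed that an $L^1$ bound can replace Tian's theorem. We also
play an $L^1$ bound against a lower bound for an average of $e^{-A\psi}$, but
both come from one mean value inequality.

\begin{proof}[Proof of Proposition \ref{osc}]
Let $s=1/(2AK)$ and let $P=e^{s\Delta}$ be the heat operator at time $s$. It
satisfies $P1=1$, and its kernel is continuous and strictly positive on
$M\times M$. If $\kappa$ is the ratio of the maximum of the kernel to its
minimum, then $Pf(x)\le\kappa Pf(y)$ for all $f\ge0$ and all $x,y\in M$.
Moreover $Pf-f=\int_0^se^{r\Delta}\Delta f\,dr$, so for a constant $b$,
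\begin{equation}\label{mv}
\Delta f\ge-b\quad\Longrightarrow\quad f\le Pf+bs .
\end{equation}

Choose $x$ and $y$ with $\psi(x)=0$ and $\psi(y)=N:=\max_M\psi$. The function
$u=e^{-A\psi}$ satisfies $u(x)=1$ and
$$
\Delta u\ge-Au\,\Delta\psi\ge-AK .
$$
Applying \eqref{mv} to $u$ at $x$, and to $\psi$ at $y$, we get
$$
Pu(x)\ge\frac12,\qquad P(N-\psi)(y)\le\frac1{2A}.
$$
Since $u\le1$ and $\psi u\le1/A$, we have $Nu\le(N-\psi)+1/A$. Hence
$$
\frac N2\le N\,Pu(x)\le P(N-\psi)(x)+\frac1A\le\frac{\kappa}{2A}+\frac1A ,
$$
that is, $N\le(\kappa+2)/A$.
\end{proof}

\section{Convergence of the flow}

Theorems \ref{C2} and \ref{C0}, together with \eqref{lower}, show that
\begin{equation}\label{unif}
|\phi|\le C,\qquad C^{-1}\omega\le\chi\le C\omega\qquad\text{on }M\times[0,T).
\end{equation}
Higher derivatives are controlled in the usual way by the Evans--Krylov
theorem \cite{Ev,Kr} (see also \cite{Wa}), which we use in the following form.

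\begin{quote}
\emph{Let $U'\Subset U\subset\mathbb R^d$ be balls, and let $w$ be a bounded
smooth solution of
$$
\partial_tw=\inf_\beta\big(a_\beta^{pq}(x)\,\partial_p\partial_qw+f_\beta(x)\big)
$$
on $U\times[0,2\tau]$. Assume that, uniformly in $\beta$, the coefficients are
bounded in $C^2(U)$ and $(a_\beta^{pq})\ge\theta\,\mathrm{Id}$ with $\theta>0$.
Then the parabolic $C^{2,\alpha}$ norm of $w$ on $U'\times[\tau,2\tau]$ is at
most $C$, where $\alpha\in(0,1)$ and $C$ depend only on $U$, $U'$, $\tau$,
$\theta$, the bound on the coefficients and a bound for $|w|$.}
\end{quote}

The flow has this form (compare \cite{TWWY,Chu} for reductions of complex
equations to the real theory). In a fixed coordinate ball regard $g$ and $\chi$
as Hermitian matrices. For Hermitian $B$ we have
$\tr\big(g(B-\chi^{-1})\chi(B-\chi^{-1})\big)\ge0$, with equality at
$B=\chi^{-1}$, and so
$$
\dot\phi=\min_B\big(1-2\tr(gB)+\tr(BgB\,\chi)\big).
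$$
By \eqref{unif} we may restrict $B$ to a fixed compact set of positive definite
matrices. The expressions in brackets are then affine in the real Hessian of
$\phi$ and uniformly elliptic. Applying the theorem on time intervals of a
fixed small length gives a $C^{2,\alpha}$ bound independent of $t$. The
interior Schauder estimates \cite{Li}, applied to the successive derivatives of
\eqref{flow}, then bound $\phi_t$ in every $C^k(M)$, uniformly on $[0,T)$. If
$T$ were finite, $\phi_t$ would converge smoothly to an element of $\mathcal H$
as $t\to T$, and the flow could be continued. So $T=\infty$.

It remains to let $t\to\infty$. We combine Chen's formula \cite{C2} for the
derivative of the energy, rederived here, with the Poincar\'e inequality. This
is a familiar way to get exponential decay; see \cite{Ca}, and \cite{HL} for
the $J$-flow. Put $v=\dot\phi$ and $E=\int_Mv^2\chi^2$. From
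$v\chi^2=\chi^2-2\,\omega\wedge\chi$ and $\partial_t\chi=dd^cv$ we find
$$
\partial_t(v^2\chi^2)=2v\,\partial_t(v\chi^2)-v^2\,\partial_t(\chi^2)
=\big(4v(\chi-\omega)-2v^2\chi\big)\wedge dd^cv .
$$
The form $(1-v)\chi-\omega$ is diagonal in our coordinates with entries
$\mu_2,\mu_1$, so it is uniformly positive by \eqref{unif}. Integrating by
parts,
$$
\frac{dE}{dt}=-4\int_Mdv\wedge d^cv\wedge\big((1-v)\chi-\omega\big)
\le-\frac1{C_4}\int_M|\nabla v|_\omega^2\,\omega^2 .
$$
Let $\underline v$ be the average of $v$ with respect to $\omega^2$. By
\eqref{mean}, \eqref{unif} and the Poincar\'e inequality for $\omega$,
$$
E\le\int_M(v-\underline v)^2\chi^2\le C_5\int_M|\nabla v|_\omega^2\,\omega^2 .
$$
Thus $dE/dt\le-E/(C_4C_5)$, and $\|\dot\phi\|_{L^2(\omega^2)}$ decays
exponentially. It follows that $\phi_t$ has a limit $\phi_\infty$ in $L^2$.
Since $\phi_t$ is bounded in every $C^k$, the Arzel\`a--Ascoli theorem shows
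that $\phi_\infty$ is smooth and that $\phi_t\to\phi_\infty$ in $C^\infty$. By
\eqref{lower}, $\chi_\infty=\chi_{\phi_\infty}$ is K\"ahler, and
$1-\Lambda_{\chi_\infty}\omega=\lim_{t\to\infty}\dot\phi=0$. So $\chi_\infty$
is a critical metric, and the Main Theorem is proved. \qed

\begin{remark}
The same proof gives convergence in any dimension $n\ge2$ under the condition
$(nc\chi_0-(n-1)\omega)\wedge\chi_0^{n-2}>0$ of \cite{SW}. Normalize so that
$nc=1$ and the flow is \eqref{flow}. The condition says that, for some $\ep>0$,
the trace of $\omega|_H$ with respect to $\chi_0|_H$ is at most $1-\ep$ for
every complex tangent hyperplane $H$. Take $H$ spanned by
$\partial_2,\dots,\partial_n$. The diagonal entries of the inverse matrix of
$\chi_0|_H$ are at least $1/a_i$, so $\sum_{i\ge2}\mu_i/a_i\le1-\ep$, and
$(\partial_t-L)\phi\ge\ep-2\mu_1$ as in \eqref{barrier}. The remaining changes
are to take $F=\log(\chi^n/\omega^n)$ and
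$I=\sum_{j=0}^n\int_M\phi\,\chi_0^j\wedge\chi^{n-j}$, and to use
$\Lambda_\omega\chi\le(\Lambda_\chi\omega)^{n-1}e^F$ and
\begin{align*}
\frac d{dt}\int_Mv^2\chi^n
&=-2n\int_Mdv\wedge d^cv\wedge\big((1-v)\chi-(n-1)\omega\big)\wedge\chi^{n-2}\\
&=-2\int_M\sum_i\mu_i|\partial_iv|^2\,\chi^n .
\end{align*}
\end{remark}

\end{document}
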